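# Planar graphs satisfy the Schmidt alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a planar graph has quantum symmetry if and only if it has two nontrivial automorphisms with disjoint supports. Hence planar graphs, and the cographs built from them, are tractable in the sense of Meunier. We also determine the quantum automorphism groups of all 3-connected planar graphs.

## 1. Introduction

Graphs are finite and simple. A *magic unitary* is a matrix of projections in a unital C\*-algebra whose rows and columns sum to 1. The quantum automorphism group $\mathrm{Qu}(G)$ is given by the universal magic unitary commuting with the adjacency matrix of $G$. The graph has *quantum symmetry* if the entries of this matrix do not all commute. Schmidt [S1] showed that this happens whenever $G$ has two nontrivial automorphisms with disjoint supports.

Meunier [Me] calls a class of graphs *tractable* if it satisfies:

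- **(QA)** a member with trivial automorphism group has trivial quantum automorphism group;
- **(QI)** quantum isomorphic members are isomorphic;
- **(SA)**, the *Schmidt alternative*: a member with quantum symmetry has two nontrivial automorphisms with disjoint supports.

(SA) implies (QA), and both fail for general graphs [DRS]. A class is *superrigid* if every graph quantum isomorphic to a member is isomorphic to it.

**Previous results.**

- Meunier [Me] proved that cographs, forests, tree-cographs and $\mathcal G_5$-cographs are tractable and superrigid, and described their quantum automorphism groups. For planar graphs he proved (QI) only.
- Freslon, Meunier and Pournajafi [FMP] extended the results on forests to block graphs and block-cographs.
- Van Dobben de Bruyn, Freslon, Kar, Roberson and Zeman [DFKRZ] computed the quantum automorphism groups of outerplanar graphs.
- García, Montealegre, Ríos-Wilson and Valenzuela [GMRV] recently showed that planar graphs have Weisfeiler–Leman dimension two, improving the bound three of [KPS]. By [LMR], this implies that planar graphs are superrigid.

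**New results.**

**Theorem A.** *A planar graph has quantum symmetry if and only if it has two nontrivial automorphisms with disjoint supports. Hence planar graphs are tractable.*

Write $*$ for the free product of quantum groups, $H_n^+=\mathbb Z_2\wr_*S_n^+$, and $D_n$ for the dihedral group of order $2n$.

**Theorem B.** *The quantum automorphism groups of 3-connected planar graphs with quantum symmetry are exactly*
$$\mathbb Z_2*\mathbb Z_2,\quad(\mathbb Z_2*\mathbb Z_2)\times\mathbb Z_2,\quad H_2^+,\quad H_2^+\times\mathbb Z_2,\quad H_3^+,\quad S_4^+,\quad S_4^+\times\mathbb Z_2,$$
*and $D_n*\mathbb Z_2$ for $n\ge3$, $n\ne4$.*

**Corollary C.** *The closure of the planar graphs and the block graphs under disjoint unions and complements is tractable.*

This class contains all the tractable classes listed above.

Sections 3–5 are classical. They give a geometric model for every coherent colouring of a 3-connected planar graph, and a rooted, coloured form of the identification theorem of [GMRV]. We prove these statements because identification alone is not enough for our argument. They also show that polyhedral graphs are Schurian, as conjectured in [LPZ]. I have not compared these sections with the full text of [GMRV], and claim no priority for any overlap or for superrigidity. Sections 6–8 prove the new results.

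## 2. Coherent colourings

A colouring $\chi$ of $V\times V$ is *coherent* if the colour $\chi(x,y)$ determines whether $x=y$, the colour $\chi(y,x)$, and the multiset of pairs $(\chi(x,z),\chi(z,y))$, $z\in V$.

Coherent colourings $(V,\chi)$ and $(V',\chi')$ are *equivalent* if they share a colour and each common colour determines the same data in both. They then use the same colours equally often. If $\chi(x,y)=\chi'(x',y')$, there is a bijection $z\mapsto z'$ with $\chi(x,z)=\chi'(x',z')$ and $\chi(y,z)=\chi'(y',z')$. We call such a $z'$ a *match* of $z$.

A matrix, relation or graph on $V$ is *invariant* if it is constant on colour classes. A subset or function is invariant if it depends only on $\chi(x,x)$. The minimal nonempty invariant subsets are the *fibres*. The restriction of $\chi$ to an invariant subset is coherent.

The invariant matrices form an algebra closed under transposition and entrywise operations. It contains the spectral projections of its symmetric members and the distance relations of invariant graphs. An equivalence transfers invariant objects to $V'$, respecting these operations and traces.

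A *spherical model* of $\chi$ is an injection $p:V\to S^2\subset\mathbb R^3$ whose Gram matrix is invariant.

We use three published results.

**(F1)** [LMR] Let $\chi_G$ be the 2-dimensional Weisfeiler–Leman colouring, the coarsest coherent colouring for which $G$ is invariant. A magic unitary commuting with the adjacency matrix commutes with all $\chi_G$-invariant matrices. Quantum isomorphic graphs have equivalent colourings, under which the two graphs correspond.

**(F2)** [KPS, Corollary 7], [KN] The cut vertices of a connected invariant graph form an invariant set. The separating pairs of a 2-connected invariant graph form an invariant relation.

Call a real symmetric matrix $M$ *admissible* for $G$ if it is negative on edges, is zero on distinct nonadjacent pairs, and has exactly one negative eigenvalue, counted with multiplicity. Take an orthonormal basis of $\ker M$ as the columns of a matrix, and let $\nu_v$, $v\in V$, be its rows.

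**(F3)** [LS1] If $G$ is 3-connected and planar and $M$ is admissible of corank 3, then the vectors $\nu_v$ are nonzero and $v\mapsto\nu_v/|\nu_v|$ is injective.

## 3. Existence of spherical models

**Theorem 3.1.** *A coherent colouring with an invariant 3-connected planar graph $G$ has a spherical model.*

We first recall the nodal argument of van der Holst [H].

**Lemma 3.2.** *Let $M$ be admissible and $0\ne f\in\ker M$. The sets $\{f>0\}$ and $\{f<0\}$ are nonempty and connected, and every zero of $f$ has a neighbour in each. Moreover, $\dim\ker M\le3$.*

*Proof.* The negative eigenvalue has a positive eigenvector $\pi$, and $M$ is positive semidefinite on $\pi^\perp$. As $f\perp\pi$, it takes both signs. For a component $A$ of either sign set, the restriction $f_A$ satisfies
$$f_A^TMf_A=-\sum_{a\in A,\ x\notin A}f_aM_{ax}f_x\le0,$$
with equality only if $f$ vanishes on the neighbourhood $N(A)$.

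Suppose $A,B$ are distinct components of $\{f>0\}$. Choose $t>0$ with $g=f_A-tf_B\perp\pi$. Then $g^TMg\le0$, so $Mg=0$ and $f$ vanishes on $N(A)$. The equation $Mg=0$ gives $N(A)\subseteq N(B)$. The same argument now gives $N(A)\subseteq N(C)$ for a component $C$ of $\{f<0\}$. Since $|N(A)|\ge3$, we obtain a $K_{3,3}$ minor. So both sign sets are connected.

A zero with a nonzero neighbour has neighbours of both signs. A component of the set of remaining zeros would have three such zeros as neighbours, again giving a $K_{3,3}$ minor.

If $\dim\ker M\ge4$, some $f\neq0$ vanishes at three vertices of a face. A new vertex in that face and the two sign sets then give a $K_{3,3}$ minor in a planar graph. ∎

*Proof of Theorem 3.1.* Choose an invariant admissible $M$ of maximum corank $k$. Shifting minus the adjacency matrix by its second eigenvalue shows that $k\ge1$. The Gram matrix of the $\nu_v$ is the projection onto $\ker M$, so it is invariant. If $k=3$, apply (F3). Assume $k\le2$.

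**Step 1: removing degeneracies** (compare [LS2]). Consider the vectors

- $\xi=e_v$, for each vertex with $\nu_v=0$;
- $\xi=e_v/|\nu_v|+e_w/|\nu_w|$, for each edge whose two vectors are nonzero and point in opposite directions.

The matrix $\Xi=\sum\xi\xi^T$ is invariant and annihilates $\ker M$. For every $t\ge0$, the matrix $M-t\Xi$ has only one negative eigenvalue. Otherwise, when a positive eigenvalue first reached zero, we would have an invariant admissible matrix of larger corank.

If $k=1$, there are at least two vectors $\xi$, since no single vertex or edge separates the sign sets. Then $M-t\Xi$ is negative definite on their span for large $t$, a contradiction. So $k=2$.

Suppose some $\xi$ exists, with support $Y$. Some nonzero $f\in\ker M$ vanishes on $Y$. It is a sign-changing null vector of the principal submatrix on the connected graph $G-Y$. By Perron–Frobenius, there is $g$ supported outside $Y$ with $g^TMg<0$. For large $t$, the form $M-t\Xi\le M-t\xi\xi^T$ is negative definite on $\mathrm{span}(g,\xi)$, again a contradiction.

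So there is no $\xi$. Replacing $M$ by $DMD$, with $D=\mathrm{diag}(|\nu_v|)$, we may take the $\nu_v$ to be unit vectors. Their Gram matrix is still invariant, and their coordinates span the kernel.

For an edge $vw$, let $\delta(v,w)\in(-\pi,\pi)$ be the angle from $\nu_v$ to $\nu_w$, and put $c(v,w)=-M_{vw}\sin\delta(v,w)$. The equation $\sum_wM_{vw}\nu_w=0$ shows that $c$ is a circulation. Its absolute value is invariant.

Call edges with $\delta=0$ *vertical*, and orient the others so that $\delta>0$. Apply Lemma 3.2 to $w\mapsto\det(\nu_v,\nu_w)$. It shows that each $v$ has both incoming and outgoing edges. By planarity, the pattern out, in, out, in cannot occur around $v$.

**Step 2: winding numbers** (an index count as in [GGT]). The winding number of a closed walk is $\frac1{2\pi}\sum\delta$. Orient each face boundary with the face on its left. We claim:

(3.1) *The sum of the winding numbers of any set of faces is at most 1.*

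Perturb the $\nu_v$ slightly to make them pairwise independent. Winding numbers do not change. Each open half-plane bounded by a line through 0 still induces a connected subgraph. Indeed, its vertex set consists of a sign set of some $f\in\ker M$ and some zeros of $f$.

By planarity, a face boundary therefore crosses a generic line through 0 at most twice. If its winding number is nonzero, that number is $\pm1$ and the angle has no local extremum along the boundary. Otherwise the angle has at most two local extrema. At each vertex, all but at most two corners are local extrema of their faces, by the same planarity argument as in Step 1.

If $j$ faces have nonzero winding number, counting corners gives
$$2|E|\le2|V|+2(|F|-j).$$
So $j\le2$ by Euler's formula. All winding numbers together sum to zero, and (3.1) follows. We now undo the perturbation.

**Step 3: a tiling** (as in [BSST]). There is a function $h$ on faces such that the flow on an edge equals $h(\text{left face})-h(\text{right face})$. Rescale $M$ and shift $h$ so that $\min h=0$ and $\max h=1$. Give an oriented edge the interval $I_e=[h(\text{right}),h(\text{left})]$.

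By Step 1, the outgoing intervals at $v$ tile an interval $I_v$ of positive length, and so do the incoming intervals. This interval contains the $h$-values of all faces at $v$.

For generic $t\in(0,1)$, the edges with $t\in I_e$ thus form a nonempty union $Z_t$ of disjoint directed cycles. Each cycle has winding number at least 1. Their sum is the sum of the boundaries of the faces with $h>t$. By (3.1), $Z_t$ is a single cycle winding once.

List the distinct vectors $\nu_v$ cyclically, with indices in $\mathbb Z/n$. Here $n\ge3$. Subdivide each oriented edge at every listed direction that it passes. The enlarged vertex set splits into *layers* $\Lambda_i$, one for each direction. A subdivision point of $e$ receives the interval $I_e$.

Each $Z_t$ meets each layer once. Consequently:

- The intervals $I_x$, $x\in\Lambda_i$, tile $[0,1]$. This orders the layer.
- Points $x\in\Lambda_i$ and $y\in\Lambda_{i+1}$ are adjacent exactly when $|I_x\cap I_y|>0$, and this length is the flow between them.
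- A vertical edge joins consecutive points of a layer, because their intervals share the $h$-value of an incident face.

**Step 4: a third coordinate.** Put $m(x)=|I_x|$ and fix $0<\epsilon<\frac12\min m$. For $x\in\Lambda_i$ define
$$T_\pm f(x)=\sum_{y\in\Lambda_{i\pm1}}\frac{|I_x\cap I_y|}{m(x)}f(y),\qquad T_0f(x)=f(x)+\frac{\epsilon}{m(x)}\sum_{xy\text{ vertical}}(f(y)-f(x)).$$
The operator $T=T_++T_-+T_0$ is self-adjoint for the weights $m$. It preserves the functions constant on layers, and hence their orthogonal complement $\mathcal H$. We have $\mathcal H\ne0$, since otherwise $G$ would be a cycle.

Each of $T_+,T_-,T_0$ preserves the property of being nondecreasing on every layer. For $T_\pm$, this holds because they average a step function over successive intervals. For $T_0$, it follows from the choice of $\epsilon$. Thus $T$ preserves the closed pointed cone $K\subset\mathcal H$ of such functions. By Perron–Frobenius for cones, it has an eigenvector $z\in K\setminus\{0\}$.

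*Every such eigenvector is strictly increasing on each layer.* Call a level set of $z$ within a layer a *block*, and call it *thick* if it has at least two points. On a thick block $B$, the function $Tz$ is constant. Hence so is each of its three nondecreasing summands. It follows that all out-neighbours of $B$ lie in one block $B^+$, all in-neighbours lie in one block $B^-$, and all vertical neighbours lie in $B$.

Writing $I_B=\bigcup_{x\in B}I_x$, we have $I_B\subseteq I_{B^\pm}$, with equality if $B^\pm$ is thick. Follow thick blocks in both directions for as long as possible. Let $X$ be their union and $I$ their common interval.

If the run closes up, $X$ is the whole subdivided graph. Otherwise its only neighbours are two singleton blocks $\{s\},\{t\}$, possibly equal. These are branching points, so $s,t\in V$. Also $X$ meets $V$, since $G$ is simple. By 3-connectivity, $V\subseteq X\cup\{s,t\}$.

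In either case every directed cycle meets $X$, so $I=[0,1]$. All the blocks just considered are then whole layers. They exhaust the layers, since each layer meets $V$. So $z$ is constant on layers, contradicting $0\ne z\in\mathcal H$.

The eigenspace of $z$ in $\mathcal H$ is one-dimensional. Otherwise a line $z+\mathbb Rz'$ in it would meet the boundary of $K$ at a nonzero eigenvector that is not strictly increasing.

**Step 5: invariance.** The function $m(v)=\frac12\sum_w|c(v,w)|$ is invariant. If $\nu_v\ne-\nu_w$, the number of listed directions strictly between $\nu_v$ and $\nu_w$ is determined by $\chi(v,w)$. To see this, count the vertices between them, weighting each by the reciprocal of the number of vertices with its direction. So the number of subdivision points on an edge is invariant. The relation of lying in consecutive layers is also invariant, and hence so is the cyclic distance between layers.

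Let $Y$ be the set of subdivision points. The $V\times V$ block of $T^j$ is a polynomial in $T_{VV}$ and the matrices $T_{VY}T_{YY}^iT_{YV}$. These matrices are invariant: the contribution of an edge depends only on its flow, its number of subdivision points, and the values of $m$ at its ends.

Let $\Pi$ be the projection onto the functions constant on layers. The $(v,w)$ entry of $T^j\Pi$ is $m(w)$ times a function of the cyclic distance, so this block is invariant too.

The projection onto $\mathbb Rz$ is $q(T)(1-\Pi)$ for a polynomial $q$. Its entries are $z(v)z(w)m(w)/\|z\|^2$. Hence $(z(v)z(w))_{v,w\in V}$ is invariant, and
$$p(v)=\frac{(\nu_v,z(v))}{\sqrt{1+z(v)^2}}$$
is a spherical model. ∎

## 4. Colourings with a spherical model

Symmetric association schemes with a faithful embedding in $\mathbb R^3$ were classified in [BZ]. We need a statement about arbitrary coherent colourings.

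**Theorem 4.1.** *Let $\chi$ have a spherical model, with $|V|\ge3$, and let $\chi'$ be equivalent to $\chi$. If $\chi(a,b)=\chi'(a',b')$, some colour-preserving bijection $V\to V'$ takes $(a,b)$ to $(a',b')$. In particular, the colour classes of $\chi$ are the orbits on pairs of a finite subgroup of $O(3)$.*

*Proof.* Transferring the Gram matrix, we may assume $V,V'\subset S^2$, with inner products given by the same function of the colour. For independent $x,y$, let $\rho_{xy}$ be the reflection in their span.

Call $g\in O(3)$ *good at $x$* if $gV=V'$ and $\chi'(gx,gw)=\chi(x,w)$ for all $w$. If $-x\in V$, then $\chi(x,w)$ and $\chi(-x,w)$ determine each other, so goodness at $x$ and at $-x$ are equivalent.

**Step 1.** *If $x,y$ are independent and $\chi(x,y)=\chi'(x',y')$, one of the two isometries taking $(x,y)$ to $(x',y')$ is good at $x$.*

We use a reflection argument from [DKRPB]. If $V\subset\mathrm{span}(x,y)$, either isometry sends every point to its match. Otherwise choose $c\in V$ outside this plane, minimising the angle between the half-planes bounded by $\mathbb Rx$ that contain $y$ and $c$. Let $c'$ be a match, and let $g$ take $(x,y,c)$ to $(x',y',c')$. The open wedge between the two half-planes misses both $V$ and $g^{-1}V'$.

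For a colour $r$, let $\mu$ be the difference of the indicator functions of $\{w:\chi(x,w)=r\}$ and $g^{-1}\{w':\chi'(x',w')=r\}$. Inner products with $x,y$ determine a unit vector up to $\rho_{xy}$. Coherence therefore gives $\mu\circ\rho_{xy}=-\mu$, and likewise $\mu\circ\rho_{xc}=-\mu$. So $\mu$ vanishes on the closed wedge and, by repeated reflection, everywhere. This proves Step 1.

**Step 2: two claims that suffice.** Let $\Sigma$ be the finite group of isometries preserving each fibre of $V$. Let $\Sigma_x$ be the stabiliser of $x$, and let $\Gamma_x\le\Sigma_x$ be the subgroup preserving $\chi(x,\cdot)$.

By Step 1, the fibres are the $\Sigma$-orbits, the level sets of $\chi(x,\cdot)$ are the $\Gamma_x$-orbits, and $i(x)=[\Sigma_x:\Gamma_x]$ is constant on fibres. Antipodal points have the same index. Call $x$ *sharp* if $i(x)$ is maximal, and *blunt* otherwise.

For independent $x,y$, the colour class of $(x,y)$ has size $|\Sigma|/(2i(x))$ if $\rho_{xy}\in\Gamma_x$, and size $|\Sigma|/i(x)$ otherwise. Comparing with $(y,x)$ gives:

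(4.1) *Let $x$ be sharp. If $y$ is sharp, then $\rho_{xy}\in\Gamma_x\iff\rho_{xy}\in\Gamma_y$. If $y$ is blunt, then $\rho_{xy}\in\Gamma_y\setminus\Gamma_x$ and $i(x)=2i(y)$.*

Step 1 also gives:

(4.2) *If $g$ is good at $x$ but not at $y$, then $g\rho_{xy}$ is good at $y$, and $\rho_{xy}\in\Sigma\setminus\Gamma_y$.*

It suffices to prove two claims.

**(I)** An isometry good at a sharp point is good everywhere.

**(II)** For independent blunt $a,b$, there is a sharp $x$ such that no other point has the same colours to $a$ and $x$ as $b$.

Indeed, Step 1 and (I) settle independent pairs containing a sharp point. A dependent pair is handled by completing $a$ to such a pair and taking a match. For independent blunt $a,b$, take $x$ from (II) and a match $x'$. A colour-preserving map taking $(x,a)$ to $(x',a')$ must take $b$ to $b'$.

**Step 3.** *If (I) or (II) fails, every sharp $x$ has the following property:*

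**(R)** *$\Gamma_x$ contains a nontrivial rotation, and $\Sigma_x\setminus\Gamma_x$ contains a reflection.*

It is enough to find a reflection $\rho\in\Sigma_x\setminus\Gamma_x$ and a point $w\ne\rho w$ with $\chi(x,w)=\chi(x,\rho w)$. For then $\rho w=\gamma w$ for some $\gamma\in\Gamma_x$, and $\gamma=\rho\rho_{xw}$ is a nontrivial rotation.

If (II) fails, take $\rho=\rho_{ax}$ and $w=b$.

Suppose (I) fails, with $g$ good at a sharp $x$ but not at $y$. By (4.1) and (4.2), $y$ is sharp and $\rho=\rho_{xy}\in\Sigma\setminus(\Gamma_x\cup\Gamma_y)$. Choose $w$ with $\chi(y,w)\ne\chi(y,\rho w)$. Its match relative to $(gx,gy)$ is $gw$ or $g\rho w$. It is not $gw$, because $g\rho$ is good at $y$. Hence $\chi(x,w)=\chi(x,\rho w)$, and $x$ satisfies (R).

The same argument applied to $g\rho$ gives (R) for $y$. Every sharp point can serve as $x$ or as $y$, which proves Step 3.

**Step 4.** We may now assume (R) for every sharp point, and prove (I) and (II) directly.

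First, the sharp points are not contained in a pair $\{\pm x\}$. Suppose they are. If $x$ is determined by its colour from some blunt $a$, then $\chi(a,w)$ determines $\chi(x,w)$. Thus $\rho_{ax}\in\Gamma_x$, contradicting (4.1). Otherwise $\chi(a,x)=\chi(a,-x)$ for every blunt $a$, so this colour depends only on the fibre of $a$. Then $\Gamma_x=\Sigma_x$, contradicting (R).

Let $W\le\Sigma$ be generated by the reflections in $\Sigma$. An *axis of order $j\ge2$* is a line lying on exactly $j$ mirrors of $W$. Sharp points lie on axes by (R). So $W$ has rank three, and its type is $I_2(n)\times A_1$, $A_3$, $B_3$ or $H_3$. By (4.1), a blunt point lies on an axis or on a mirror containing all sharp points. We also have:

(4.3) *Suppose $x$ is sharp and $\Gamma_x$ contains all rotations of $\Sigma_x$, as it does if its axis has prime order. Then some point of $V$ lies on no mirror through $x$.*

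Otherwise $\Sigma_x$ and its rotation subgroup would have the same orbits on $V$, forcing $\Gamma_x=\Sigma_x$.

In type $I_2(n)\times A_1$, some sharp $x$ lies on an equatorial axis of order two. All of $V$ lies on mirrors through $x$, contradicting (4.3). So $W$ is irreducible, the sharp points span $\mathbb R^3$, and all points lie on axes. The group $W$ is transitive on the axes of each order.

Call two axes *skew* if no mirror contains both. The following facts hold, where a $j$-axis means an axis of order $j$.

| Type | Orders of axes on every mirror | Skew pairs |
|---|---|---|
| $A_3$ | 2, 3 | Exactly the pairs of distinct 2-axes. |
| $B_3$ | 2, 4 | Every skew pair involves a 2-axis and no 4-axis. Skewness connects the 2-axes. Each 3-axis is skew to a 2-axis. |
| $H_3$ | 2, 3, 5 | Skewness connects the 2-axes, and also the 3-axes. Each 3- or 5-axis is skew to a 2-axis. A 5-axis is skew only to 2-axes. |

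For $A_3$ and $B_3$, read these off from the mirrors $x_i=\pm x_j$, together with $x_i=0$ for $B_3$. For $H_3$, there are 15, 10 and 6 axes of orders 2, 3 and 5, and each mirror contains two of each order. So a 2-axis is skew to twelve 2-axes. A 3-axis is skew to six 3-axes and nine 2-axes. A 5-axis is skew only to five 2-axes.

In each type, the skewness graph on the axes meeting $V$ therefore has at most one component with an edge. By (4.1) and (4.2), both sharpness and goodness propagate along skew pairs. Goodness also propagates from a sharp point to every blunt point.

*Suppose no sharp point lies on a 4-axis.* By (4.3), the sharp points are exactly the points on the nontrivial component. This gives (I). Two independent blunt points $a,b$ lie on a common mirror. By the table, that mirror contains a sharp $x$. As $b\in\mathrm{span}(a,x)$, it is determined by its inner products with $a,x$. This gives (II).

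*Suppose $W=B_3$ and the points $\pm e_j$ are sharp.* Let $x$ be one of them. By (R) and (4.3), the half-turn is the only nontrivial rotation in $\Gamma_x$. We claim that $\Gamma_x$ contains the two coordinate reflections fixing $x$, and that all other points are blunt and lie on 3-axes.

If $V=\{\pm e_j\}$, these reflections preserve the orbits of the half-turn, as required. Otherwise let $y\in V$ lie on an axis of order 2 or 3. If $y$ is sharp, $\Gamma_y$ is the rotation subgroup of $\Sigma_y$. If $y$ is blunt, the table and (4.1) give $\Gamma_y=\Sigma_y$. In both cases (4.1) gives $i(x)=2$ and $\rho_{xy}\notin\Gamma_x$.

The orbit of $y$ meets both diagonal mirrors through $x$. So $\Gamma_x$, which has order four, contains the coordinate reflections. This excludes points on 2-axes, whose orbit also meets the coordinate mirrors. Points on 3-axes are then blunt by (4.3), proving the claim.

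Now (4.2) gives (I). Any two 3-axes lie on a mirror, which contains a 4-axis. This gives (II). ∎

## 5. Decomposing planar graphs

Let $G$ be an invariant planar graph on $(V,\chi)$. A *reduction* is a nonempty invariant set $L$ such that every component $C$ of $G[L]$ satisfies
$$|N(C)|\le2,\qquad C\cup N(C)\ne V.$$
These components are the *pieces*, and the sets $N(C)$ are their *attachment sets*. Let $L_N$ be the union of the pieces with attachment set $N$. The relations "$y$ lies in the piece of $x$" and "$y$ is an attachment of the piece of $x$" are invariant.

**Lemma 5.1.** *If $|V|\ge3$ and $G$ is neither 3-connected nor a cycle, it has a reduction. Adding an edge on each two-element attachment set leaves $G$ invariant and planar.*

*Proof.* If $G$ is disconnected, take $L=V$.

If $G$ is connected and its set $X$ of cut vertices is nonempty, take the components of $G-X$ with exactly one neighbour. An end block supplies one, and (F2) gives invariance.

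If $G$ is 2-connected and has vertices of degree two, take all those vertices.

In the remaining case, let $X$ be the set of vertices belonging to separating pairs. Take the components of $G-X$ with exactly two neighbours. We must show that one exists.

Choose a separating pair $\{s,t\}$ and a component $C$ of $G-\{s,t\}$ with $|C|$ minimal. The graph $H=G[C\cup\{s,t\}]+st$ has at least four vertices, as degrees are at least three. It is 3-connected, since a separator of size at most two would cut off a smaller component inside $C$.

Let $x\in C$ and $y\neq x$. If $y\in V(H)$, then $H-\{x,y\}$ is connected. The other components of $G-\{s,t\}$ attach to both $s$ and $t$, so $G-\{x,y\}$ is connected. If $y\notin V(H)$, then $H-x$ is connected even without the edge $st$. Every vertex other than $y$ outside $H$ reaches $\{s,t\}$ while avoiding $y$ and $C$, so again $G-\{x,y\}$ is connected. Hence $C\cap X=\varnothing$, as required.

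Two-element attachment sets occur only in the 2-connected cases. They are separating pairs, and remain so as the edges are added. Joining a separating pair of a 2-connected planar graph preserves planarity. ∎

From now on these edges are added whenever a reduction is chosen.

For $s\in N(C)$, let $\mathrm{type}(C,s)$ be the multiset of colours $\chi(x,s)$, $x\in C$. If $N(C)=\varnothing$, read $\chi(x,s)$ as $\chi(x,x)$, here and below. By coherence, any one of these colours determines the type. If $N(C)=\{s,t\}$, then $\chi(x,s)$ also determines $\chi(x,t)$ and $\chi(s,t)$, since $t$ is the unique other attachment.

On $D=C\cup N(C)$ define the *refined colouring* as follows. Keep $\chi$ on pairs meeting $C$. Give $(x,y)\in N(C)^2$ the colour $(\chi(x,y),\mathrm{type}(C,x))$.

**Lemma 5.2.** *Refined colourings are coherent. Two of them, taken in equivalent colourings, are equivalent whenever they share a colour.*

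*Proof.* If $x\in C$, then $\chi(x,z)$ determines whether $z\in C$ or $z\in N(C)$. In the latter case it determines the refined colours on $N(C)^2$. So the required multiset for $(x,y)$ is determined by the original one. The case $y\in C$ is symmetric.

If $x,y\in N(C)$, the contributions of $z\in C$ are determined by $\mathrm{type}(C,x)$ and whether $x=y$. These data also determine the contributions of $z\in N(C)$ and the transposed colour. All these rules are the same for every piece. ∎

Let $\chi'$ be equivalent to $\chi$. A *$G$-isomorphism* is a bijection $V\to V'$ preserving the colours of all pairs $(x,y)$ with $x=y$ or $xy\in E(G)$. By counting edges, it is an isomorphism onto the graph corresponding to $G$. When $\chi'=\chi$, we call it a *$G$-automorphism*.

**Theorem 5.3.** *If $a=b$ or $ab\in E(G)$, and $\chi(a,b)=\chi'(a',b')$, some $G$-isomorphism takes $(a,b)$ to $(a',b')$. In particular, the fibres are the orbits of the $G$-automorphisms.*

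*Proof.* Induct on $|V|$. The case $|V|\le2$ is immediate. For a cycle, the regular polygon is a spherical model. So Theorems 3.1 and 4.1 settle cycles and 3-connected graphs.

Otherwise choose a reduction and transfer it to $V'$. Let $f:N\to N'$ be a colour-preserving bijection from an attachment set to a subset of $V'$. We have:

**(E)** *The map $f$ extends to a $G$-isomorphism $L_N\cup N\to L'_{N'}\cup N'$. It may match the pieces in any way that respects their types with respect to $s\in N$ and $f(s)$.*

Indeed, for two pieces of equal type, apply Lemma 5.2 and induction, rooted at $N$ if it is nonempty. The number of $x\in L_N$ with a given colour $\chi(x,s)$ is determined by the colours on $N$. Dividing by its multiplicity in the relevant type shows that each type occurs equally often at $N$ and $N'$.

If $a,b\notin L$, apply induction to $V\setminus L$ and extend by (E). Otherwise $a,b$ lie in some $D=C\cup N(C)$, and at least one lies in $C$. Induction gives a map $D\to D'$ taking $(a,b)$ to $(a',b')$. Its restriction to $N(C)$ extends to $V\setminus L$ by induction. Extend over the remaining pieces by (E). ∎

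**Lemma 5.4.** *If no nontrivial $G$-automorphism is supported in a piece $C$, then $x\mapsto\chi(x,s)$ is injective on $C$ for each attachment $s$.*

*Proof.* For the refined colouring on $D$, the group of $G[D]$-automorphisms acts faithfully on $N(C)$, so it has order at most two. By Theorem 5.3, all fibres in $D$ have size at most two.

Between two fibres of size two, the colouring is either constant or consists of two perfect matchings. In the latter case call the fibres *linked*. Multiplying matching matrices shows that this is an equivalence relation. Swapping the points in every fibre of one linked class preserves all colours.

If $x\ne y$ in $C$ satisfy $\chi(x,s)=\chi(y,s)$, then $\{x,y\}$ is a fibre not linked to a fibre in $N(C)$. Swapping its class gives a nontrivial automorphism supported in $C$, a contradiction. ∎

## 6. Quantum symmetry in a spherical model

Let $U=(u_{xy})$ be a magic unitary commuting with all invariant matrices. Equivalently,
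$$u_{xx'}u_{yy'}=0\quad\text{whenever }\chi(x,y)\ne\chi(x',y').\tag{6.1}$$
We call $U$ *commutative* if all its entries commute.

Call a colour *classical* if, for every pair $(x,y)$ of that colour, rows $x,y$ of $U$ commute entrywise, and so do columns $x,y$. Pairs of such a colour are also called classical. Diagonal pairs are classical.

**Lemma 6.1** (compare [S2]). *A colour that is not classical contains a rectangle $\{x',x''\}\times\{y',y''\}$ with $x'\ne x''$ and $y'\ne y''$.*

*Proof.* Suppose the colour of $(x,y)$ has no rectangle. For $x'\ne x''$, at most one term of
$$0=\sum_{y'}u_{xx'}u_{yy'}u_{xx''}$$
can be nonzero, so all vanish. Thus $u_{yy'}=\sum_{x'}u_{xx'}u_{yy'}u_{xx'}$ commutes with row $x$. Columns are treated in the same way. ∎

**Lemma 6.2.** *Suppose $V=V_1\cup V_2$ and the rows within each $V_i$ commute. If $U$ is not commutative, then $\chi$ has nontrivial automorphisms supported in $V\setminus V_2$ and $V\setminus V_1$, respectively.*

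*Proof.* Pass to a noncommutative irreducible representation of the algebra generated by $U$. Let $\mathcal C_i$ be the finite-dimensional commutative algebra generated by the rows in $V_i$. Neither algebra is scalar. Their intersection is central, so it is scalar.

Consequently any characters $\psi_i$ of $\mathcal C_i$ have a common linear extension $\psi$ to $\mathcal C_1+\mathcal C_2$. The matrix $\psi(U)$ has entries 0 and 1. By linearity, its rows and columns sum to 1 and it commutes with all invariant matrices. It is therefore an automorphism $\pi(\psi_1,\psi_2)$ of $\chi$.

Its restriction to $V_i$ depends only on $\psi_i$, and determines $\psi_i$. For $\psi_i'\ne\psi_i$, take
$$\pi(\psi_1,\psi_2)^{-1}\pi(\psi_1',\psi_2)\quad\text{and}\quad\pi(\psi_1,\psi_2)^{-1}\pi(\psi_1,\psi_2').\qquad∎$$

**Theorem 6.3.** *If $\chi$ has a spherical model and $U$ is not commutative, then $\chi$ has nontrivial automorphisms $\sigma,\tau$ such that no pair in $\operatorname{supp}\sigma\times\operatorname{supp}\tau$ is classical. In particular, their supports are disjoint.*

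*Proof.* Magic unitaries of size at most three are commutative, so the model spans $\mathbb R^d$ with $d\in\{2,3\}$. Change coordinates linearly so that $\sum_vp(v)p(v)^T=I$. The vectors still have distinct directions. Their Gram matrix is now the projection onto the range of the old one, so it is invariant.

Let $P$ be the matrix with rows $p(v)^T$, and put $a=P^TUP$. Then $a$ is unitary with self-adjoint entries, and
$$p(v)^Ta=\sum_wu_{vw}\,p(w)^T,\qquad a\,p(v)=\sum_wu_{wv}\,p(w).\tag{6.2}$$
As $p$ is injective, the entries of $p(v)^Ta$ generate the same unital algebra as row $v$. In particular, the entries of $a$ do not all commute, and points on the same line through 0 have commuting rows.

Let $a^{(2)}$ be the unitary with entries $a^{(2)}_{ij,kl}=a_{ik}a_{jl}$. Define
$$S=\operatorname{span}\{p(v)\otimes p(w)+p(w)\otimes p(v):(v,w)\text{ classical}\}.$$
By (6.1) and (6.2), left or right multiplication by $a^{(2)}$ takes each spanning tensor to a combination of spanning tensors. Hence the orthogonal projection $\Pi_S$ commutes with $a^{(2)}$.

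Let $Q$ be the orthogonal complement of $S$ in the symmetric tensors. View its members as symmetric matrices or as quadratic forms. They vanish on the span of each classical pair. They are traceless, because $I\in S$. If $F$ is the tensor flip, then
$$\Pi_S=\tfrac12(1+F)-\Pi_Q.$$

The flip commutes with $a^{(2)}$ exactly when the entries of $a$ commute. So $Q\ne0$; this is Goswami's quadratic independence argument [G].

Take the partial trace over the second factor in $\Pi_S=a^{(2)}\Pi_Sa^{(2)*}$, using $\sum_ja_{jl}a_{jl'}=\delta_{ll'}$. For an orthonormal basis $(q_\alpha)$ of $Q$, this gives
$$\sum_\alpha q_\alpha^2\ \text{ commutes with }a.\tag{6.3}$$

**Case 1: $d=2$.** In suitable orthonormal coordinates, $Q$ contains $x_1x_2$. Every classical pair lies within one coordinate axis. Apply Lemma 6.2 to the two axes.

Assume now that $d=3$.

**Case 2: $Q=\mathbb Rq$.** Suppose first that $q$ is invertible. Its eigenvalues are $\alpha,\beta,-\alpha-\beta$ with $\alpha\beta>0$. Distinct eigenvalues have distinct squares, so $q$ is a polynomial in $q^2$. By (6.3), $aqa^*=q$. Thus $a^{(2)}$ fixes the tensor $q$ and commutes with $\Pi_Q$, hence with $F$. This is a contradiction.

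So $q$ is singular and traceless, and we may take $q=x_1x_2$. By (6.3), $a=b\oplus\varepsilon$ with $b$ of size two. Put $H=\operatorname{span}(e_1,e_2)$. On $(H\otimes e_3)\oplus(e_3\otimes H)$ we have $\Pi_S=\frac12(1+F)$. Hence $\varepsilon$ commutes with all entries of $b$.

Let $V_i$ consist of the points in $\operatorname{span}(e_i,e_3)$, for $i=1,2$. These sets cover $V$, and every classical pair lies within one of them. Some point of $V_i$ has nonzero $i$-th coordinate, so (6.2) shows that $b_{i1},b_{i2}$ commute. The rows in $V_i$ lie in the commutative algebra generated by $b_{i1},b_{i2},\varepsilon$. Apply Lemma 6.2.

**Case 3: $\dim Q\ge2$, and $Q$ vanishes on a plane $H$.** Take $H=\{x_3=0\}$. Tracelessness forces $Q=\operatorname{span}(x_1x_3,x_2x_3)$. Every classical pair thus lies within $H$ or within $\mathbb Re_3$.

Again (6.3) gives $a=b\oplus\varepsilon$. On $H\otimes H$ we have $\Pi_S=\frac12(1+F)$, so the entries of $b$ commute. Apply Lemma 6.2 to the plane and the line.

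In the remaining cases, $\dim Q\ge2$ and $Q$ vanishes on no plane. Then no three of the lines $\mathbb Rp(v)$ are coplanar, and no pair of points on different lines is classical. Five such lines impose independent conditions on quadratic forms. As $\dim S\le4$, there are three or four lines.

By Theorem 4.1, applied to $p/|p|$, the colour classes are the orbits of the group $\Gamma\le O(3)$ of automorphisms of $\chi$.

**Case 4: three lines.** The identity $\sum pp^T=I$ makes the lines orthogonal. Take them as coordinate axes.

For $x,y$ on different axes, Lemma 6.1 gives a rectangle of colour $\chi(x,y)$. Its two sides use disjoint sets of axes, so one side is a pair on a single axis. Hence some element of $\Gamma$ fixes one of $x,y$ and negates the other. That element is diagonal.

The three coordinate characters of the diagonal subgroup of $\Gamma$ are therefore distinct. If one is trivial, the sign changes of the other two coordinates belong to $\Gamma$. If none is trivial, any two are independent. The colouring is then constant between each ordered pair of distinct axes, so all three sign changes belong to $\Gamma$. In either case two sign changes serve as $\sigma,\tau$.

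**Case 5: four lines.** Choose spanning vectors $t_1,\dots,t_4$ of the lines with $\sum t_i=0$. This is their only linear relation. So each element of $\Gamma$ acts by $t_i\mapsto\pm t_{\pi(i)}$ with a common sign, and $\Gamma\le S_4\times\{\pm1\}$.

The stabiliser of a point $x$ has sign $+1$. It cannot preserve another line: it would fix a point $y$ on that line, and $(x,y)$ would be classical by Lemma 6.1. So it contains a 3-cycle on the other lines. Hence $\Gamma\supseteq A_4\times\{1\}$.

Thus $V$ consists of one or two copies of $\{1,2,3,4\}$, and $A_4$ and $S_4$ have the same orbits on $V\times V$. So $S_4$ preserves $\chi$. Take $\sigma=(12)$ and $\tau=(34)$. ∎

## 7. Proofs of Theorem A and Corollary C

Let $G$ be an invariant planar graph and let $U$ satisfy (6.1). A *Schmidt pair* consists of two nontrivial $G$-automorphisms with disjoint supports and no edge of classical colour between the supports. This last condition makes the induction work.

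**Proposition 7.1.** *If there is no Schmidt pair, then $U$ is commutative.*

*Proof.* Induct on $|V|$. The case $|V|\le2$ is immediate, and Theorems 3.1 and 6.3 settle 3-connected graphs and cycles. Otherwise choose a reduction $L$. Adding its attachment edges creates no Schmidt pair. Restricting $U$ to an invariant subset does not change which colours on that subset are classical.

**Step 1.** *Suppose $V=D_1\cup D_2$, where the $D_i$ are proper invariant subsets, $|D_1\cap D_2|\le2$, and every edge lies within one of them. Then $U$ is commutative.*

A Schmidt pair on $D_1$ extends to $V$. A member fixing $D_1\cap D_2$ pointwise extends by the identity. At most one member swaps the two points of the intersection. Extend it over $D_2$ using a $G$-automorphism that swaps them, supplied by Theorem 5.3. No edge between the supports is added.

The same holds for $D_2$. By induction, $U$ is commutative on each $D_i$. Lemma 6.2 now proves Step 1.

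**Step 2.** *Every two-element attachment set $N=\{s,t\}$ is a classical pair.*

Fix $x\in L_N$. For each attachment set $N'$, put $E_{N'}=\sum_{x'\in L_{N'}}u_{xx'}$. These projections sum to 1, and $u_{ss'}E_{N'}=0$ unless $s'\in N'$. For $s'\ne s''$, at most one term of
$$0=\sum_{N'}u_{ss'}E_{N'}u_{ss''}$$
can be nonzero. So every $E_{N'}$ commutes with row $s$, and likewise with row $t$.

If $E_{N'}\ne0$, then $N'=\{s',t'\}$. After multiplication by $E_{N'}$, the two rows are supported in columns $s',t'$. Orthogonality within columns then forces $u_{ss'}=u_{tt'}$ and $u_{st'}=u_{ts'}$ on this summand. So the rows commute. The argument applies to all attachment pairs, and also to columns.

**Step 3.** *$U$ is commutative on $V\setminus L$.*

Suppose $G-L$ has a Schmidt pair. Extend each member by (E), using the identity on $L_N$ whenever it fixes $N$ pointwise. By Step 2, no attachment set meets both supports. The extensions are therefore a Schmidt pair for $G$, a contradiction. Induction applies.

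**Step 4.** Call an attachment set $N$ *active* if a nontrivial $G$-automorphism is supported in $L_N$. Two active sets would give a Schmidt pair, so there is at most one.

If $N$ is not active, its pieces have distinct types by (E). By Lemma 5.4, $x\mapsto\chi(x,s)$ is injective on $L_N$.

Suppose $N=\{s,t\}$ and $x\in L_N$. The nonzero projections $e=u_{ss'}u_{tt'}$ sum to 1. For each of them, $x$ has a unique match $x'$ relative to $(s',t')$, and (6.1) gives $e\le u_{xx'}$. So row $x$ lies in the algebra generated by the rows of $N$. The same argument works for $|N|\le1$. If no set is active, Step 3 therefore finishes the proof.

Let $N$ be the unique active set. Both $N$ and $L_N$ are preserved by all $G$-automorphisms, so they are invariant by Theorem 5.3. If $L_N\cup N\ne V$, apply Step 1 to $L_N\cup N$ and $V\setminus L_N$.

**Step 5.** We are left with $V=L\cup N$, where all $k\ge2$ pieces attach at $N$. If the $G$-automorphisms are not transitive on pieces, Step 1 applies again. Assume they are transitive.

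No nontrivial automorphism is supported in a single piece, since it would form a Schmidt pair with a conjugate. So Lemma 5.4 applies to each piece.

As $N$ is active, two pieces are $G$-isomorphic by a map fixing $N$ pointwise. By transitivity, every piece has such a partner. If $k\ge4$, two disjoint interchanges of pieces form a Schmidt pair. Hence $k\le3$.

By [Me, Lemma 3.5], the projections
$$E_{CC'}=\sum_{x'\in C'}u_{xx'}\qquad(x\in C)$$
are independent of $x$ and form a $k\times k$ magic unitary. They commute, since $k\le3$.

Suppose they commute with the rows of $N$, as is automatic for $|N|\le1$. By Lemma 5.4 and (6.1), each nonzero projection $E_{CC'}u_{ss'}$ lies under a single entry of row $x$, for every $x\in C$. (Omit $u_{ss'}$ if $N=\varnothing$.) All rows then lie in one commutative algebra.

Otherwise $N=\{s,t\}$, and rows $s,t$ generate the same algebra. No pair in $L\times N$ is classical. Indeed, if one were, every piece would contain a vertex whose row commutes with row $s$, and then every $E_{CC'}$ would commute with it.

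Lemma 6.1 now gives $\chi(x,s)=\chi(x,t)$ for all $x\in L$. So the transposition $(s\,t)$ preserves $\chi$. It forms a Schmidt pair with a nontrivial automorphism supported in $L$, a contradiction. ∎

*Proof of Theorem A.* One direction is Schmidt's criterion. For the other, apply Proposition 7.1 to $\chi_G$ and the universal magic unitary, using (F1). This proves (SA), hence (QA). Property (QI) is in [Me]. ∎

*Proof of Corollary C.* Let $\mathcal F$ consist of the planar graphs, the block graphs and their complements. It is closed under complements and induced subgraphs. It satisfies (SA) by Theorem A and [FMP, Theorem B]. It is superrigid by (F1), Theorem 5.3 and [FMP, Theorem B]. Here we use that both properties pass to complements.

So $\mathcal F$ is tractable. By [Me, Theorem 5.13], a tractable class closed under complements and connected components has a tractable closure under disjoint unions and complements. ∎

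## 8. Proof of Theorem B

Let $G$ be 3-connected and planar, with quantum symmetry. If $|V|=4$, then $G=K_4$ and $\mathrm{Qu}(G)=S_4^+$. Assume $|V|\ge5$.

**Suppose a transposition $(x\,y)$ is an automorphism.** By Mani's theorem [Ma], $G$ is the graph of a convex polytope on which all automorphisms act isometrically. The transposition is a reflection whose mirror contains all other vertices.

Hence the connected graph $G-\{x,y\}$ is a path $P_n$ or a cycle $C_n$, with $n\ge3$ vertices. Since degrees are at least three, all its vertices are adjacent to both $x$ and $y$. In the cycle case, planarity excludes the edge $xy$.

Pass to the complement and use the formula for disjoint unions [Me, Theorem 5.3]. Together with $\mathrm{Qu}(P_n)=\mathbb Z_2$ and $\mathrm{Qu}(C_n)=D_n$ for $n\ne4$ (see [BB]), this gives:

- $D_n*\mathbb Z_2$ for $C_n$ with $n\ne4$, and $H_3^+$ for $C_4$;
- $\mathbb Z_2*\mathbb Z_2$ for $P_n$ with $n\ge4$;
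- $D_3*\mathbb Z_2$ or $H_2^+$ for $P_3$, according as $xy$ is an edge or not.

**Suppose no transposition is an automorphism.** Apply the proof of Theorem 6.3 to $\chi_G$ and the universal $U$. Cases 1, 3 and 4 produce transpositions, so they do not occur.

In Case 5, $V$ consists of two copies of $\{1,2,3,4\}$, and $\Gamma$ is $S_4$ or $S_4\times\mathbb Z_2$. For $\Gamma=S_4$, (6.1) says exactly that $U$ consists of two equal diagonal magic blocks. So $\mathrm{Qu}(G)=S_4^+$. Otherwise $\chi_G$ is the distance colouring of the cube, whose quantum automorphism group is $S_4^+\times\mathbb Z_2$ [BB].

In Case 2, $a=b\oplus\varepsilon$ is a representation of $\mathrm{Qu}(G)$ whose entries generate its algebra, and $\varepsilon$ is central. Since
$$S\cap(H\otimes H)=\operatorname{span}(e_1\otimes e_1,\ e_2\otimes e_2),$$
distinct entries in a row or column of $b$ have product zero. With orthogonality, these are the defining relations of $H_2^+$. So $\mathrm{Qu}(G)$ is a quantum subgroup of $H_2^+\times\mathbb Z_2$.

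The element $e=b_{11}^2=b_{22}^2=1-b_{12}^2=1-b_{21}^2$ is a central projection. The algebra of $H_2^+\times\mathbb Z_2$ splits into four copies of $C^*(\mathbb Z_2*\mathbb Z_2)$, indexed by the values of $(e,\varepsilon)$. On each copy,
$$a=\operatorname{diag}(s,t,1)\,\gamma,$$
where $s,t$ are self-adjoint unitaries and $\gamma$ is a fixed signed permutation matrix.

Take a noncommutative irreducible representation of the algebra of $\mathrm{Qu}(G)$. In Lemma 6.2 we then have $\mathcal C_1=\operatorname{span}(1,s)$ and $\mathcal C_2=\operatorname{span}(1,t)$. Its proof shows that all four matrices $\operatorname{diag}(\pm1,\pm1,1)\gamma$ act as automorphisms. In particular, the sign changes of the first two coordinates are automorphisms with disjoint supports. Let $R_1,R_2$ be their permutation matrices.

Every summand that survives in the algebra of $\mathrm{Qu}(G)$ has an irreducible representation. Whether or not it is commutative, it follows that the corresponding $\gamma$ is an automorphism. Let $R_\gamma$ be its permutation matrix. For arbitrary self-adjoint unitaries $s,t$, the matrix
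$$\Big(I+\tfrac{1-s}2(R_1-I)+\tfrac{1-t}2(R_2-I)\Big)R_\gamma$$
is a magic unitary commuting with the adjacency matrix, and has $a=\operatorname{diag}(s,t,1)\gamma$. So each summand survives entirely or vanishes.

The surviving summands correspond to the image of $\operatorname{Aut}(G)$ in $\mathbb Z_2^2$. The five subgroups of $\mathbb Z_2^2$ give $\mathbb Z_2*\mathbb Z_2$, $(\mathbb Z_2*\mathbb Z_2)\times\mathbb Z_2$, $H_2^+$ (twice), and $H_2^+\times\mathbb Z_2$.

**Realisation.** Only two entries of the list still need examples. The graph $C_4\square P_3$ has two disjoint reflections and automorphism group $D_4\times\mathbb Z_2$. By the list, its quantum automorphism group is $H_2^+\times\mathbb Z_2$. Adding parallel diagonals to its two end squares keeps those reflections and reduces the automorphism group to $\mathbb Z_2^3$. This realises $(\mathbb Z_2*\mathbb Z_2)\times\mathbb Z_2$. ∎
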